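\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{excont}{Example~\ref{e:main} (continued)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\upg}{\mathsf{UPG}}
\DeclareMathOperator{\Fix}{\mathsf{Fix}}
\DeclareMathOperator{\dist}{dist}

\title{A short solution of the conjugacy problem for $\upg$ elements of $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
An outer automorphism of the free group $F_n$ is $\upg$ if it grows polynomially and acts unipotently on homology. Feighn and Handel proved that one can decide whether two such elements are conjugate in $\Out(F_n)$. We give a short proof. Up to finitely many computable choices, a conjugator is determined by its effect on Nielsen paths and by one integer for each edge of superlinear growth. By counting letters in normal forms, we reduce the equations that these data must satisfy to the algorithms of Whitehead and McCool and to linear algebra over $\Z$.
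\end{abstract}

\section{Introduction}

The conjugacy problem for $\Out(F_n)$ asks for a procedure that tells whether two given outer automorphisms of the free group $F_n$ are conjugate. It is open in general, and the known cases are best sorted by growth.

Among exponentially growing elements, the fully irreducible ones were treated by Sela \cite{Sel}, Los \cite{Los} and Lustig \cite{Lus}, and the atoroidal ones by Dahmani \cite{Dah}. Among linearly growing elements, Dehn twists were treated by Cohen and Lustig \cite{CL} and their roots by Krsti\'c, Lustig and Vogtmann \cite{KLV}. Dahmani and Touikan \cite{DT1} reduced the general problem to questions about polynomially growing mapping tori, and this has led to further cases \cite{DT2,Bar} and to a solution in rank three \cite{DFMT}.

Write $\upg(F_n)$ for the set of polynomially growing elements of $\Out(F_n)$ that act unipotently on $H_1(F_n;\Z)$. Our purpose is to give a new proof of the main theorem of Feighn and Handel \cite{FH25}.

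\begin{thm}\label{t:main}
There is an algorithm which, given $\phi,\psi\in\upg(F_n)$, decides whether $\psi=\theta\phi\theta^{-1}$ for some $\theta\in\Out(F_n)$, and which finds such a $\theta$ if there is one.
\end{thm}

\begin{remark}
No result of \cite{FH25} is used below. Like that paper, we start from the train track representatives known as CTs \cite{FH11,FH18}. Our other tools are classical: normal forms in graphs of groups, the algorithms of Whitehead and McCool, and the facts quoted in the proof of Lemma~\ref{l:roots}.
\end{remark}

The proof in \cite{FH25} compares dynamical invariants of $\phi$ and $\psi$. It replaces these by weaker algebraic invariants to which Gersten's algorithm applies, recovers the lost information by a close study of eigenrays, limit lines and staple pairs, and concludes with the Recognition Theorem. We need none of these steps, because we solve the equation $hf=f'h$ directly, for representatives $f$ and $f'$ of $\phi$ and $\psi$. Four observations make this possible.

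\begin{itemize}
\item If we work with paths between vertices rather than with conjugacy classes, then $f$ is an automorphism of a groupoid $\Pi$. The operation $a\mapsto \bar a f(a)$ determines a filtration $\Pi_0\subset\Pi_1\subset\cdots$ that every conjugator respects. Here $\Pi_0$ consists of the Nielsen paths, and each term is obtained from the previous one by adding stable letters.

\item To a letter $E$ of level at least two is associated a tree on which $f$ acts hyperbolically. A conjugator $h$ sends axes to axes, and an axis has finitely many edges modulo $f$. After finitely many choices we may therefore assume that $h(E)=f'^{\,k_E}(E')$, where the letter $E'$ is known and only the integer $k_E$ is not.

\item The remaining conditions on $h$ have the form $h(a)=f'^{\,k}(a')$. If $E$ is a letter of top level in $a$, and this level is at least two, then the equation bounds $|k_E-k|$. For each value of these differences it splits into equations of the same form, one level down.

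\item At level zero we are left with a Whitehead problem that has integer parameters. The parameters for which it is solvable form a computable coset.
\end{itemize}

Several of these ideas have precedents. Splitting along the edges of top growth goes back to Macura \cite{Mac}. Our towers are a version of the higher Dehn twists of Rodenhausen \cite{Rod} and the iterated Dehn twists of Ye and Lustig \cite{Ye,LY}. Invariance of such splittings is used to study centralizers in \cite{Rod} and by Andrew, Guerch, Horbez and Wade \cite{AGHW}. Lemma~\ref{l:linear} is a form of the uniqueness of Dehn twist representatives \cite{CL}, and maps of the form $E\mapsto f^{k_E}(E)$ come from the disintegration construction of \cite{FH09}. In the linear case, normal forms and double cosets are used to solve an orbit problem in \cite{DT2}. Finally, the integers $k_E$ are analogous to the offsets of \cite{FH25}, and Lemma~\ref{l:bound} does the job that is done there by the bounds on offsets and staple pairs.

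We illustrate the constructions with Example~\ref{e:main}.

\section{The algorithm}

The proof consists of two reductions,
\[
\text{Theorem~\ref{t:main}}\ \Longleftarrow\ \text{Proposition~\ref{p:special}}\ \Longleftarrow\ \text{Proposition~\ref{p:twisted}},
\]
followed by a proof of Proposition~\ref{p:twisted}.

\subsection{Theorem~\ref{t:main} $\Longleftarrow$ Proposition~\ref{p:special}}
We pass to powers of $\phi$ and $\psi$, construct CTs for them, and read off filtered groupoids called \emph{towers} (Section~\ref{s:towers}). In Section~\ref{s:normalize} we modify these to obtain a finite list of pairs of towers, each with a matching of vertices and letters. The elements $\phi$ and $\psi$ are conjugate exactly when one of the pairs admits a conjugacy that is \emph{special}. A special map is given by an isomorphism $h_0$ between the groupoids of Nielsen paths together with integers $k_E$. Proposition~\ref{p:special} decides whether a special conjugacy exists.

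\subsection{Proposition~\ref{p:special} $\Longleftarrow$ Proposition~\ref{p:twisted}}
A special map is a conjugacy when it satisfies one equation for each letter of level at least two. In Section~\ref{s:eliminate} we remove the letters from these equations, starting at the top level. This produces finitely many systems. Each consists of linear equations in integer unknowns and of equations $h_0(b)=y^p\,b'z^q$, in which $b,b',y,z$ are known Nielsen paths and $p,q$ are linear forms in the unknowns.

\subsection{Proof of Proposition~\ref{p:twisted}}
In Section~\ref{s:whitehead} we compute the coset of exponent vectors for which such equations can be solved for $h_0$. Each system then becomes a linear system over $\Z$. If none of them has a solution, the answer is {\tt NO}. Otherwise a solution yields $h_0$ and the $k_E$, and hence $\theta$.

\section{Background}

\subsection{Standard notation}
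Theorem~\ref{t:main} is trivial for $n\le1$, so we assume that $n\ge 2$. The inner automorphism $x\mapsto gxg^{-1}$ is written $i_g$.

For a finite graph $G$, let $\Pi(G)$ be the groupoid of reduced edge paths in $G$. The product is concatenation followed by tightening, and the inverse of $a$ is $\bar a$. We call $\Pi(G)$ the \emph{free groupoid} with the edges of $G$ as basis. Elements of any groupoid are called \emph{paths}, and closed paths are called \emph{loops}. A loop is \emph{root-free} if it is non-trivial and is not a proper power. In a free groupoid such a loop generates its own centralizer. Subgroupoids always contain all the vertices. Products are understood only where they are defined. For example, if $P$ is a subgroupoid then the coset $aP$ consists of the paths $ab$ with $b\in P$ starting where $a$ ends.

Marked graphs may have vertices of valence one. If $G$ and $G'$ are marked, then an isomorphism $\Pi(G)\to\Pi(G')$ determines an element of $\Out(F_n)$, which it \emph{represents}. A homotopy equivalence $f:G\to G$ that fixes all vertices induces an automorphism of $\Pi(G)$, which we also call $f$. Its fixed paths are the \emph{Nielsen paths}. For any path $a$ put
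\[
u(a)=\bar a f(a),\qquad\text{so that}\qquad f(a)=a\,u(a).
\]

\subsection{Passing to a power}
CTs exist only for rotationless elements. There is an explicit $K\ge1$, depending only on $n$, such that $\phi^K$ is rotationless for all $\phi\in\Out(F_n)$ \cite[Corollary~3.14]{FH18}. The next lemma, applied to $\theta\phi\theta^{-1}$ and $\psi$, shows that $\theta$ conjugates $\phi\in\upg(F_n)$ to $\psi\in\upg(F_n)$ if and only if it conjugates $\phi^K$ to $\psi^K$.

\begin{lemma}\label{l:roots}
If $\phi,\psi\in\Out(F_n)$ act unipotently on $H_1(F_n;\Z)$ and $\phi^K=\psi^K$ for some $K\ge1$, then $\phi=\psi$.
\end{lemma}

\begin{proof}
Choose a prime $p$ that does not divide $K$, and let $Q$ be the quotient of $F_n$ by a characteristic subgroup of $p$-power index. Both $\phi$ and $\psi$ act unipotently, and so with $p$-power order, on $Q/Q^p[Q,Q]$. By Burnside's theorem the kernel of $\Aut(Q)\to\Aut(Q/Q^p[Q,Q])$ is a $p$-group. Thus the images of $\phi$ and $\psi$ in $\Out(Q)$ have $p$-power order. They have the same $K$th power, so they are equal.

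Distinct conjugacy classes of $F_n$ remain distinct in some finite $p$-quotient \cite[Proposition~I.4.8]{LS}, and hence in some $Q$ as above. So $\phi$ and $\psi$ agree on every conjugacy class. An automorphism of $F_n$ that preserves every conjugacy class is inner \cite{Gro}, and therefore $\phi=\psi$.
\end{proof}

\subsection{CTs}\label{s:ct}
There is an algorithm that constructs a CT $f:G\to G$ representing a given rotationless $\phi$ \cite[Theorem~1.1]{FH18}. When $\phi$ grows polynomially, $f$ has no exponential strata and no zero strata, and it has the following properties \cite[Definition~4.7, Lemmas~4.13 and~4.21]{FH11}.

\begin{itemize}
\item[(C1)] Every vertex is fixed. The edges are ordered and oriented so that $u(E)$ is a loop in the edges that precede $E$. There is no cancellation in the product
\[
f^k(E)=E\cdot u(E)\cdot f(u(E))\cdots f^{k-1}(u(E)).
\]
\item[(C2)] Every $f$-periodic path is a Nielsen path.
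\item[(C3)] Call $E$ \emph{linear} if $u(E)$ is a non-trivial Nielsen path. In that case $u(E)=w_E^{d_E}$, where $d_E\neq0$ and $w_E$ is a root-free Nielsen loop, the \emph{twist path} of $E$. If $D\ne E$ are linear and $w_D$ is conjugate to $w_E^{\pm1}$, then $w_D=w_E$ and $d_D\ne d_E$. Every Nielsen path is a concatenation, without cancellation, of fixed edges and of paths $Ew_E^p\bar E$ with $E$ linear.
\end{itemize}

Lifts $\tilde f$ of $f$ to the universal cover correspond bijectively to automorphisms $\Phi$ representing $\phi$, by the rule $\tilde f g=\Phi(g)\tilde f$ for $g\in F_n$. The set $\cP(\phi)$ of \emph{principal} representatives of $\phi$ is defined in terms of their action on $\partial F_n$ \cite[Section~3.2]{FH11}. It is therefore natural: if $\Theta\in\Aut(F_n)$ represents $\theta$, then $\Theta\cP(\phi)\Theta^{-1}=\cP(\theta\phi\theta^{-1})$. We need only one more fact about it \cite[Corollaries~3.17 and~3.27, Remark~4.9]{FH11}.

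\begin{itemize}
\item[(C4)] A representative of $\phi$ is principal if and only if the corresponding lift of $f$ fixes a vertex.
\end{itemize}

\begin{ex}\label{e:main}
Let $G$ be the rose with edges $e_0,e_1,e_2,e_3$. Put $f(e_0)=e_0$ and $f(e_j)=e_je_{j-1}$ for $j\ge1$. The only linear edge is $e_1$, and its twist path is $e_0$.
\end{ex}

\subsection{The algorithms of Whitehead and McCool}

\begin{thm}[{\cite{Whi,McC}; see also \cite[Sections~I.4 and~I.5]{LS}}]\label{t:WM}
Let $F$ be a free group of finite rank. Given two finite ordered lists of conjugacy classes of elements of $F$, one can decide whether an automorphism of $F$ takes the first list to the second, and find one if so. One can also compute a finite generating set for the stabilizer in $\Aut(F)$ of such a list.
\end{thm}

\section{Towers}\label{s:towers}

\subsection{Letters, normal forms and trees}\label{s:trees}

\begin{definition}
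A \emph{tower} for $\phi$ consists of the groupoid $\Pi=\Pi(G)$ of a marked graph, an automorphism $f$ of $\Pi$ that fixes the vertices and represents $\phi$, subgroupoids $\Pi_0\subset\Pi_1\subset\cdots$ that are eventually equal to $\Pi$, and finite sets $\E_j\subset\Pi_j$ of \emph{letters of level $j$}, for $j\geq1$, with the following properties.
\begin{itemize}
\item[(T0)] $\Pi_0$ is free on a given finite basis, $f$ is the identity on $\Pi_0$, and $\Pi_0$ contains every $f$-periodic path.
\item[(T1)] For each $E\in\E_1$ there are root-free loops $x_E,w_E\in\Pi_0$ and an integer $d_E\ne0$ such that $f(E)=Ew_E^{d_E}$, and $\Pi_1$ has the presentation
\[
\Pi_1=\langle\,\Pi_0,\ \E_1\mid x_EE=Ew_E\ \ (E\in\E_1)\,\rangle .
\]
\item[(T2)] For $j\ge2$, the groupoid $\Pi_j$ is obtained from $\Pi_{j-1}$ by adjoining $\E_j$ with no relations, and $u(Eb)\in\Pi_{j-1}\setminus\Pi_{j-2}$ for all $E\in\E_j$ and $b\in\Pi_{j-1}$.
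\end{itemize}
Letters of level at least two are called \emph{higher}. Letters need not be edges of $G$.
\end{definition}

By induction, $f(\Pi_j)=\Pi_j$ for all $j$. For $E\in\E_1$ put $x_{\bar E}=w_E$, $w_{\bar E}=x_E$ and $d_{\bar E}=-d_E$, so that the formulas in (T1) also hold for $\bar E$. For higher letters and their inverses, let $x_E$ and $w_E$ be trivial loops.

Fix $j\ge1$. The axioms present $\Pi_j$ as the fundamental groupoid of a graph of groups whose edge groups are cyclic or trivial, so the normal form theorem applies \cite{Hig}, \cite[Section~I.5]{Ser}. It says the following. Each $a\in\Pi_j$ is given by a word
\[
a=b_0E_1b_1\cdots E_mb_m\qquad(E_i\in\E_j^{\pm1},\ b_i\in\Pi_{j-1})
\]
that is \emph{reduced}, meaning that it has no subword $Eb\bar E$ with $b\in\langle w_E\rangle$. We call the $b_i$ its \emph{syllables}. A second reduced word, with syllables $c_i$, gives the same path if and only if it has the same sequence of letters and there are integers $p_1,\dots,p_m$ with
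\begin{equation}\label{e:nf}
b_i=w_{E_i}^{-p_i}\,c_i\,x_{E_{i+1}}^{p_{i+1}}\qquad(0\le i\le m).
\end{equation}
Here and below, factors that refer to $E_0$ or $E_{m+1}$ in such a word are omitted. In particular reduced words are unique when $j\ge2$. Put $\ell_j(a)=m$. A reduced word for $a$ can be computed, by writing $a$ in the given generators of $\Pi_j$ and then cancelling. Applying $f$ to a reduced word gives a reduced word with the same letters, so $f$ preserves $\ell_j$.

Let $T_j$ be the simplicial graph whose vertices are the cosets $a\Pi_{j-1}$ with $a\in\Pi$, and which has an oriented edge from $a\Pi_{j-1}$ to $aE\Pi_{j-1}$ for each $a\in\Pi$ and $E\in\E_j$. Its components are Bass--Serre trees. The vertices $a\Pi_{j-1}$ and $b\Pi_{j-1}$ lie in the same component if and only if $\bar ab\in\Pi_j$. Their distance is then $\ell_j(\bar ab)$, and a reduced word for $\bar ab$ describes the geodesic between them. By \eqref{e:nf}, the edge from $a\Pi_{j-1}$ to $aE\Pi_{j-1}$ determines $a$ up to right multiplication by $\langle x_E\rangle$. So it determines the coset $a\Pi_0$, which we call its \emph{foot}.

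The automorphism $f$ acts on $T_j$. Paths act by left multiplication on the components where this is defined, and the stabilizer of an edge for this action is cyclic or trivial. Both actions preserve orientations and take feet to feet.

For a higher letter $E\in\E_j$, let $T(E)$ be the component of $T_{j-1}$ that contains $o_E=E\Pi_{j-2}$. Its vertices are the cosets $Eb\Pi_{j-2}$ with $b\in\Pi_{j-1}$. Axiom (T2) says that $f$ preserves $T(E)$ and fixes none of its vertices. Thus
\begin{equation}\label{e:hyp}
\text{$f$ acts on $T(E)$ as a hyperbolic isometry.}
\end{equation}

We will use two moves. It is immediate from the axioms that each turns a tower for $\phi$ into a tower for $\phi$.
\begin{itemize}
\item \emph{Adding a whisker.} Attach to $G$ a new edge with one new endpoint. Declare the edge to be fixed by $f$, and adjoin it to every $\Pi_j$ and to the basis of $\Pi_0$. The paths between old vertices are unchanged.
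\item \emph{Sliding a letter.} Replace $E\in\E_j$ by $\nu Eb$, where $\nu\in\Pi_0$ and $b\in\Pi_{j-1}$. If $j=1$, also replace $x_E$ and $w_E$ by $\nu x_E\bar\nu$ and $\bar bw_Eb$. The filtration and $f$ are unchanged.
\end{itemize}

\subsection{The tower of a CT}

Let $f:G\to G$ be a CT as in Section~\ref{s:ct}. Give fixed edges level $0$ and linear edges level $1$. Going through the other edges in order, give $E$ the least level $j\ge2$ such that all edges of $u(E)$ have level less than $j$. For $j\ge1$, let $\E_j$ be the set of edges of level $j$, and let $\Pi_j$ be generated by the edges of level at most $j$. Let $\Pi_0$ be the groupoid of all Nielsen paths. For a linear edge $E$ put $x_E=Ew_E\bar E$.

\begin{lemma}\label{l:ct tower}
These data form a tower. Moreover, no two of the twist paths and the loops $x_E$, $E\in\E_1$, are conjugate in $\Pi_0$, even up to inversion.
\end{lemma}

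\begin{proof}
By (C3), $\Pi_0$ is generated by the fixed edges and the loops $x_E$. Also, each $w_E$ is a word $W_E$ in the fixed edges and those $x_D$ for which $D$ precedes $E$. By induction along the order, $\Pi_0\subset\Pi_1$. Let $P$ be the free groupoid on the fixed edges and on symbols $x_E$, and consider
\[
\langle\, P,\ \E_1\mid x_EE=EW_E\,\rangle .
\]
Eliminating the generators $x_E$ one at a time identifies this groupoid with $\Pi_1$. By the normal form theorem $P$ embeds in it, so $P=\Pi_0$. Together with (C2), this proves (T0) and (T1).

Distinct $x_E$ are distinct basis loops of $\Pi_0$, and distinct twist paths are not conjugate up to inversion even in $\Pi$. If a twist path is conjugate to $x_E^{\pm1}$ then it equals $w_E$, by (C3). But $W_E$ does not involve $x_E$, so it is not conjugate to $x_E^{\pm1}$ in $\Pi_0$. This proves the second assertion.

In (T2) the only point to check is that $c=u(Eb)\notin\Pi_{j-2}$. Suppose that $c\in\Pi_{j-2}$, and compare the formula
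\[
f^k(E)=Eb\cdot c\,f(c)\cdots f^{k-1}(c)\cdot f^k(\bar b)
\]
with the one in (C1). If $j\ge3$, it shows that $f^k(E)$ crosses edges of level $j-1$ a bounded number of times. This is impossible, because $u(E)$, and hence each $f^i(u(E))$, crosses such an edge. If $j=2$, then $f(c)=c$ and $b$ crosses only fixed and linear edges, so $f^k(E)$ has length $O(k)$. This is also impossible: $u(E)$ is not periodic, by (C2), so the length of $f^i(u(E))$ tends to infinity.
\end{proof}

By a \emph{CT tower} we mean the tower of a CT, possibly with whiskers added. We extend the CT by the identity on the whiskers. Property (C4) and Lemma~\ref{l:ct tower} continue to hold.

\begin{excont}
The edge $e_j$ has level $j$, and $\Pi_0$ is free on $e_0$ and $x_{e_1}=e_1e_0\bar e_1$.
\end{excont}

\section{Normalizing a conjugator}\label{s:normalize}

Let $\Pi$ and $\Pi'$ be towers for $\phi$ and $\psi$. We use primes for the data of $\Pi'$. A \emph{conjugacy} is an isomorphism $h:\Pi\to\Pi'$ such that $hf=f'h$. It represents an element $\theta$ with $\psi=\theta\phi\theta^{-1}$.

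\subsection{Vertices and levels}

\begin{lemma}\label{l:vertices}
Let $\Pi$ and $\Pi'$ be CT towers in which all components of $\Pi_0$ and of $\Pi'_0$ have the same number of vertices. If $\phi$ and $\psi$ are conjugate, then there is a conjugacy $\Pi\to\Pi'$.
\end{lemma}

\begin{proof}
For each vertex $v$ of $G$ choose a lift $\tilde v$, and let $\Phi_v$ correspond to the lift of $f$ that fixes $\tilde v$. As $\tilde v$ varies, $\Phi_v$ runs through one orbit for the conjugation action of the inner automorphisms. Two vertices give the same orbit if and only if a Nielsen path joins them. So, by (C4), the components of $\Pi_0$ correspond bijectively to the orbits in $\cP(\phi)$. The same holds for $\Pi'$, with automorphisms $\Psi_{v'}\in\cP(\psi)$.

Let $\Theta\in\Aut(F_n)$ represent a conjugator. Since $\Theta\cP(\phi)\Theta^{-1}=\cP(\psi)$, we can choose a bijection $v\mapsto v'$ between the vertex sets, and lifts $\tilde v'$, such that $\Psi_{v'}=\Theta\Phi_v\Theta^{-1}$. Write $(v_1,g,v_2)$ for the path that lifts to the segment from $\tilde v_1$ to $g\tilde v_2$. If $c\in F_n$ is defined by $\Phi_{v_1}=i_c\Phi_{v_2}$, then
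\[
f(v_1,g,v_2)=(v_1,\Phi_{v_1}(g)\,c,v_2).
\]
The same formula holds for $f'$, with $\Psi_{v_1'}$ and $\Theta(c)$ in place of $\Phi_{v_1}$ and $c$. Hence $(v_1,g,v_2)\mapsto(v_1',\Theta(g),v_2')$ is a conjugacy.
\end{proof}

\begin{lemma}\label{l:levels}
A conjugacy $h$ between towers satisfies $h(\Pi_j)=\Pi'_j$ for all $j$. For each $j\ge2$ there is a bijection $E\mapsto E'$ from $\E_j$ to $\E'_j$ such that
\begin{equation}\label{e:shape}
h(E)\in\Pi'_0\,E'\,\Pi'_{j-1}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that in any tower the following holds.
\begin{itemize}
\item[$(*)$] If $l\ge2$, $a\in\Pi_l\setminus\Pi_{l-1}$ and $u(a)\in\Pi_{l-1}$, then $a\in\Pi_0E\Pi_{l-1}$ for some $E\in\E_l$. In particular $u(a)\notin\Pi_{l-2}$.
\end{itemize}
Let the last letter in the reduced word for $a$ be $E$ or $\bar E$, with $E\in\E_l$, and let $b$ be the last syllable. In the first case write $a=a_1Eb$. In the second write $a=a_1b$, so that $a_1$ ends with $\bar E$. The reduced words for $a$ and $f(a)=a\,u(a)$ differ only in the last syllable. Since $f(E)$ begins with $E$ and $f(\bar E)$ ends with $\bar E$, in both cases $f(a_1)=a_1$. Thus $a_1\in\Pi_0$, which excludes the second case. The last assertion follows from (T2), as $u(a)=u(Eb)$.

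By (T0), $h(\Pi_0)=\Pi'_0$. Suppose that $j\ge1$ and $h(\Pi_{j-1})=\Pi'_{j-1}$, and let $E\in\E_j$. Then $u'(h(E))=h(u(E))\in\Pi'_{j-1}$. By $(*)$, $h(E)$ cannot lie in $\Pi'_l\setminus\Pi'_{l-1}$ for any $l>j$. So $h(\Pi_j)\subset\Pi'_j$, and equality follows by symmetry.

If $j\ge2$, then $(*)$ with $l=j$ gives a letter $E'$ satisfying \eqref{e:shape}. The map $E\mapsto E'$ is onto because $h(\Pi_j)=\Pi_j'$. By symmetry $|\E_j|=|\E'_j|$, so it is a bijection.
\end{proof}

\subsection{Linear letters}

To obtain \eqref{e:shape} at level one we must make a finite choice. Let $w$ be a twist path of a CT tower, and let $E_1,\dots,E_m$ be the linear edges with twist path $w$. Let $E_0$ be the trivial path at the base point of $w$. For $0\le i\le m$ put $x_i=E_iw\bar E_i$ and write $f(E_i)=E_iw^{d_i}$. The integers $d_0=0,d_1,\dots,d_m$ are distinct by (C3). For any index $r$ we may replace the letters $E_1,\dots,E_m$ by the paths
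\[
D_i=E_i\bar E_r\quad(0\le i\le m,\ i\ne r),\qquad\text{which satisfy}\qquad x_iD_i=D_ix_r,\quad f(D_i)=D_ix_r^{\,d_i-d_r}.
\]
This changes the presentation in (T1) by Tietze transformations, so the result is again a tower, with the same filtration. A \emph{rebasing} of the CT tower is the result of choosing one index $r$ for each twist path.

\begin{lemma}\label{l:linear}
Let $h:\Pi\to\Pi'$ be a conjugacy between CT towers. After a suitable rebasing of $\Pi'$, there is a bijection $\E_1\to\E_1'$ for which \eqref{e:shape} holds with $j=1$.
\end{lemma}

\begin{proof}
For a loop $y\in\Pi_0$, let $\Fix(y)$ be the set of vertices $a\Pi_0$ of $T_1$ with $a\in\Pi_1$ and $\bar aya\in\Pi_0$. These are the fixed vertices of $y$ in one component of $T_1$, so they form a subtree. With $w$ and $E_i$ as above, we claim that
\[
\Fix(w)=\{\bar E_0\Pi_0,\ \bar E_1\Pi_0,\ \dots,\ \bar E_m\Pi_0\}.
\]
These $m+1$ vertices are distinct and fixed, so it suffices to show that they have no further fixed neighbors. A neighbor of $\bar E_i\Pi_0$ has the form $\bar E_i\nu D\Pi_0$ with $\nu\in\Pi_0$ and $D\in\E_1^{\pm1}$. It is fixed by $w$ if and only if $\bar\nu x_i\nu\in\langle x_D\rangle$. Since $x_i$ is root-free, Lemma~\ref{l:ct tower} then gives $x_D=x_i$ and $\nu\in\langle x_i\rangle$, so the neighbor is $\bar E_iD\Pi_0$. If $i=0$, then $x_D=w$ means that $D$ is one of $\bar E_1,\dots,\bar E_m$. If $i>0$, then $D=E_i$. This proves the claim.

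By Lemma~\ref{l:levels}, $h$ takes $\Fix(w)$ bijectively to $\Fix(h(w))$. So $h(w)$ fixes an edge of $T'_1$. Being root-free, it equals $b\,w'^{\pm1}\bar b$ for some twist path $w'$ and some $b\in\Pi_1'$. Then $\Fix(h(w))=b\Fix(w')$. Let $E'_0,E_1',\dots$ be associated to $w'$ as above. By the claim there is a bijection $\pi$ between the index sets such that $h(\bar E_i)\in b\,\bar E'_{\pi(i)}\Pi'_0$. Therefore
\[
h(E_i)=h(E_i)\,h(\bar E_0)\in\Pi_0'\;E'_{\pi(i)}\bar E'_{\pi(0)}\;\Pi_0'\qquad(1\le i\le m).
\]
The map $w\mapsto w'$ is injective by (C3), and so by symmetry it is bijective. Rebase $\Pi'$ by choosing the index $\pi(0)$ for each $w'$.
\end{proof}

\subsection{Higher letters}

Let $E\in\E_j$ be a higher letter of a tower. Compute the geodesic from $o_E$ to $f(o_E)$ in $T(E)$, and write the feet of its edges as $Ec\Pi_0$, where $c$ runs through a finite set $C(E)\subset\Pi_{j-1}$. By \eqref{e:hyp}, this geodesic consists of a fundamental domain for the axis of $f$, flanked by two segments of equal length. So an edge of the geodesic that contains its midpoint lies on the axis. Let $c_E\in C(E)$ correspond to such an edge.

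\begin{lemma}\label{l:higher}
Let $h$ be a conjugacy, and suppose that there are bijections $\E_j\to\E'_j$ satisfying \eqref{e:shape} for all $j\ge1$. Then for each higher letter $E$ there are $c\in C(E')$ and $k\in\Z$ such that
\[
h(Ec_E)\in\Pi'_0\;f'^{\,k}(E'c)\;\Pi'_0 .
\]
\end{lemma}

\begin{proof}
Let $E$ have level $j$. By \eqref{e:shape} at level $j-1$, the map $h$ induces an isomorphism $T_{j-1}\to T'_{j-1}$ that takes feet to feet. Write $h(E)=\nu E'b$ as in \eqref{e:shape}. Since $f'(\nu)=\nu$, the map $a\mapsto\bar\nu h(a)$ induces an isomorphism $T(E)\to T(E')$ that conjugates $f$ to $f'$. It sends our chosen edge on the axis of $f$ to an edge on the axis of $f'$ with foot $\bar\nu h(Ec_E)\Pi'_0$. Every edge on the axis of $f'$ has a foot of the form $f'^{\,k}(E'c)\Pi'_0$ with $c\in C(E')$.
\end{proof}

\subsection{Special maps}

\begin{definition}
A \emph{matched pair} consists of towers $\Pi$ and $\Pi'$, an identification of their vertex sets, and a bijection $E\mapsto E'$ between their letters that preserves levels, endpoints and the integers $d_E$. Suppose that we are given
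\begin{itemize}
\item an isomorphism $h_0:\Pi_0\to\Pi_0'$ that is the identity on vertices and satisfies
\begin{equation}\label{e:h0}
h_0(x_E)=x_{E'},\qquad h_0(w_E)=w_{E'}\qquad(E\in\E_1);
\end{equation}
\item an integer $k_E$ for each higher letter $E$.
\end{itemize}
The \emph{special map} $h:\Pi\to\Pi'$ with these data is the extension of $h_0$ defined by
\[
h(E)=E'\quad(E\in\E_1),\qquad\qquad h(E)=f'^{\,k_E}(E')\quad(E\text{ higher}).
\]
\end{definition}

By (T1), $h$ is well defined on $\Pi_1$ and takes it isomorphically to $\Pi_1'$. For $E\in\E_j$ we have $f'^{\,k_E}(E')\in E'\Pi'_{j-1}$. So by (T2) and induction, $h$ restricts to an isomorphism $\Pi_j\to\Pi'_j$ for every $j$. It takes reduced words to reduced words with corresponding letters, and so it preserves each $\ell_j$. The equation $hf=f'h$ holds on $\Pi_1$ automatically. Evaluating it on the higher letters, we find that $h$ is a conjugacy if and only if
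\begin{equation}\label{e:conj}
h(u(E))=f'^{\,k_E}\big(u'(E')\big)\qquad\text{for every higher letter $E$.}
\end{equation}

\begin{prop}\label{p:special}
There is an algorithm which, given a matched pair, decides whether some special map is a conjugacy, and which finds one if so.
\end{prop}

The proposition is proved in Sections~\ref{s:eliminate} and~\ref{s:whitehead}.

\begin{lemma}
Proposition~\ref{p:special} implies Theorem~\ref{t:main}.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:roots} we may assume that $\phi$ and $\psi$ are rotationless. Construct CT towers $\Pi$ and $\Pi'$ for them, adding whiskers so that the hypothesis of Lemma~\ref{l:vertices} holds. Then carry out the following steps in each of the finitely many possible ways.
\begin{enumerate}
\item Rebase $\Pi'$.
\item Compute all the paths $c_E$ and all the sets $C(E')$. Then slide each higher letter $E$ of $\Pi$ to $Ec_E$, and each higher letter $E'$ of $\Pi'$ to $E'c$ for some $c\in C(E')$.
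\item For each letter $E$ of either tower, add a whisker $\alpha_E$ that ends at the initial vertex of $E$ and a whisker $\beta_E$ that starts at its terminal vertex, and slide $E$ to $\alpha_EE\beta_E$. Make every $d_E$ positive, by inverting $x_E$ and $w_E$ where necessary.
\item Choose bijections of vertices and of letters that make the two towers a matched pair.
\end{enumerate}
Apply Proposition~\ref{p:special} to each resulting pair. If it finds a conjugacy, return {\tt YES} and the outer automorphism that the conjugacy represents. If it finds none, return {\tt NO}.

It remains to show that if $\phi$ and $\psi$ are conjugate then one of the pairs has a special conjugacy. Let $h$ be given by Lemma~\ref{l:vertices}. By Lemmas~\ref{l:levels}, \ref{l:linear} and~\ref{l:higher}, steps 1 and 2 can be carried out so that, for some level-preserving bijection $E\mapsto E'$ between the resulting letters,
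\[
h(E)=\nu_E\,f'^{\,k_E}(E')\,\mu_E\qquad\text{with }\nu_E,\mu_E\in\Pi_0',
\]
where $k_E=0$ for $E\in\E_1$. Extend $h$ over the whiskers of step 3 by $h(\alpha_E)=\alpha_{E'}\bar\nu_E$ and $h(\beta_E)=\bar\mu_E\beta_{E'}$. This is still a conjugacy, and
\[
h(\alpha_EE\beta_E)=f'^{\,k_E}(\alpha_{E'}E'\beta_{E'}).
\]
So after step 3 we have $h(E)=f'^{\,k_E}(E')$ for every letter. For $E\in\E_1$, applying $h$ to $u(E)$ gives $h(w_E)^{d_E}=w_{E'}^{d_{E'}}$. Both loops are root-free and both exponents are positive. Hence $d_E=d_{E'}$ and $h(w_E)=w_{E'}$, and then also $h(x_E)=x_{E'}$. Thus the bijections induced by $h$ are allowed in step 4, and $h$ is special for that matched pair.
\end{proof}

\begin{excont}
The map $f$ is a conjugacy from our tower to itself. It is not special, because $f(e_1)=e_1e_0$. Add a whisker $\beta$ and slide $e_1$ to $e_1\beta$. The extension of this conjugacy that sends $\beta$ to $\bar e_0\beta$ is special, with $k_{e_2}=k_{e_3}=1$.
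\end{excont}

\section{Eliminating letters}\label{s:eliminate}

\subsection{Bounding exponents}

\begin{lemma}\label{l:bound}
Let $E$ be a letter of level $j\ge2$ in a tower, let $b\in\Pi_{j-1}$, and let $R\in\mathbb N$. In each of the following cases one can compute an upper bound for $|p|$.
\begin{enumerate}
\item $p$ is an integer such that $\ell_{j-1}\big(f^p(\bar E)\,Eb\big)\le R$.
\item $D\in\E_j$ is given, the path $a=Eb\bar D$ is non-trivial, and $p$ is an integer such that $\ell_{j-1}\big(f^p(\bar E)\,a\,f^q(D)\big)\le R$ for some $q\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the tree $T(E)$, with the vertices $o_E$ and $o=Eb\Pi_{j-2}$.

In case 1, the left side is $\dist(f^p(o_E),o)$. By \eqref{e:hyp} this is at least $|p|-\ell_{j-1}(b)$.

In case 2, left multiplication by $a$ is an isomorphism $T(D)\to T(E)$ that takes $o_D$ to $o$. It transports the action of $f$ on $T(D)$ to the hyperbolic isometry
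\[
s:\ t\longmapsto a\,f(\bar a\,t)=g\,f(t),\qquad\text{where } g=a\,f(\bar a),
\]
of $T(E)$. The left side of the inequality is $\dist(f^p(o_E),s^q(o))$.

We claim that the axes of $f$ and $s$ have no end in common. Let $H$ be the group of loops $E\Pi_{j-1}\bar E$. It is $f$-invariant, acts on $T(E)$, and contains $g$. The path $a$ and the non-trivial elements of $H$ have $\ell_j=2$, so by (T0) they are not periodic. In particular $g\ne1$. Suppose that $f$ and $s$ fix a common end $\xi$. Then the stabilizer $H_\xi$ is $f$-invariant and contains $g$. Every element of $[H_\xi,H_\xi]$ fixes pointwise some ray that converges to $\xi$. Any two such elements therefore fix a common edge, and so they commute. Thus $H_\xi$ is a metabelian subgroup of a free group, and hence is infinite cyclic. It follows that $f^2(g)=g$. This contradiction proves the claim.

Compute a vertex $o_1$ on the axis of $f$, and put
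\[
\delta(p)=\dist\big(f^p(o_1),\,s f^p(o_1)\big).
\]
This computable function equals the translation length of $s$ plus twice the distance from $f^p(o_1)$ to the axis of $s$. So $\delta$ is convex, and by the claim it tends to infinity with $|p|$. If $\dist(f^p(o_E),s^q(o))\le R$, then the triangle inequality gives
\[
\delta(p)\le R':=2R+2\dist(o_E,o_1)+\dist(o,s(o)).
\]
Search for $N>0$ such that $\delta(N)$ and $\delta(-N)$ both exceed $\max\{R',\delta(0)\}$. By convexity, $\delta(p)\le R'$ implies $|p|<N$.
\end{proof}

\subsection{Descending through the levels}

Fix a matched pair. An \emph{equation of level $j$} is a condition
\[
h(a)=f'^{\,k}(a')
\]
on a special map $h$, where $a\in\Pi_j$ and $a'\in\Pi_j'$ are given paths with the same endpoints and $k$ is one of the unknowns $k_E$. The conditions \eqref{e:conj} are of this kind. Let $a=b_0E_1b_1\cdots E_mb_m$ be a reduced word. Both $h$ and $f'$ preserve the sequence of letters in a reduced word. So the equation has no solution unless $a'$ has a reduced word of the form
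\[
a'=b'_0E'_1b'_1\cdots E'_mb'_m ,
\]
and we assume from now on that it does.

\begin{lemma}\label{l:descend}
Given an equation of level $j\ge2$, one can compute finitely many systems such that a special map satisfies the equation if and only if it satisfies one of the systems. Each system consists of finitely many linear equations in the $k_E$ and finitely many equations of level $j-1$.
\end{lemma}

\begin{proof}
Let $r=(r_E)$ be an integer vector indexed by the letters $E\in\E_j$ that occur in $a$, with either orientation. In the reduced word for $a'$ substitute
\[
E'=f'^{\,r_E}(E')\cdot\big(f'^{\,r_E}(\bar E')\,E'\big),
\]
and make the inverse substitution for $\bar E'$. The factor in parentheses lies in $\Pi'_{j-1}$, and we absorb it into the adjacent syllable. This writes $a'$ as a word in the paths $f'^{\,r_E}(E')$, with computable syllables $b'_i(r)\in\Pi'_{j-1}$.

Suppose that $r_E=k_E-k$ for all these $E$. Then $h(a)$ and $f'^{\,k}(a')$ are both written as reduced words in the paths $f'^{\,k_E}(E')$, which are obtained from the letters $E'$ by sliding. Their syllables are $h(b_i)$ and $f'^{\,k}(b_i'(r))$. By uniqueness of reduced words, the given equation holds if and only if, for some $r$,
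\begin{equation}\label{e:system}
k_E=k+r_E\quad(E\text{ occurring in }a),\qquad h(b_i)=f'^{\,k}\big(b'_i(r)\big)\quad(0\le i\le m).
\end{equation}

It remains to bound $r$. Since $h$ and $f'$ preserve $\ell_{j-1}$, the system \eqref{e:system} implies that
\[
\ell_{j-1}(b'_i(r))\le R:=\max_l\ \ell_{j-1}(b_l)\qquad\text{for all }i.
\]
Choose an occurrence of $E'$ or $\bar E'$ in $a'$, and consider the syllable $b'_i(r)$ that absorbed its factor. Up to inversion, this syllable is
\[
f'^{\,r_E}(\bar E')\,E'b\qquad\text{or}\qquad f'^{\,r_E}(\bar E')\,\big(E'b\bar D'\big)\,f'^{\,r_D}(D'),
\]
according to whether it absorbed one factor or two. Here $b=(b_i')^{\pm1}$, and $D'\in\E'_j$ does not depend on $r$. The path $E'b\bar D'$ is a subword of the reduced word for $a'$ or for $\bar a'$, so it is non-trivial. Lemma~\ref{l:bound}, applied in $\Pi'$, gives a computable bound for $|r_E|$.
\end{proof}

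\begin{excont}
Match the tower with itself. For $E=e_3$, condition \eqref{e:conj} reads $h(e_2)=f^{k_{e_3}}(e_2)$. Here $b_1$ is trivial, while $b'_1(r)=f^r(\bar e_2)e_2$ has $\ell_1=|r|$. So $r=0$, which says that $k_{e_2}=k_{e_3}$.
\end{excont}

At level one there is no need to bound anything. The reduced word for $f'^{\,k}(a')$ has syllables $w_{E_i'}^{kd_{E_i}}b_i'$. So by \eqref{e:nf}, an equation of level one holds if and only if there are integers $p_1,\dots,p_m$ such that
\begin{equation}\label{e:level one}
h_0(b_i)=w_{E'_i}^{\,kd_{E_i}-p_i}\;b_i'\;x_{E'_{i+1}}^{\,p_{i+1}}\qquad(0\le i\le m).
\end{equation}
Equations of this form are handled by the next proposition, in which $f$ and $f'$ no longer appear.

\begin{prop}\label{p:twisted}
Let $P$ and $P'$ be free groupoids with given finite bases and the same finite vertex set. For $1\le i\le m$, let $b_i\in P$ and $b'_i\in P'$ be paths with the same endpoints. Let $y_i\in P$ and $y_i'\in P'$ be loops at their initial vertex, and let $z_i\in P$ and $z_i'\in P'$ be loops at their terminal vertex. Assume that each of these loops is root-free or trivial. Let $S\subset\Z^{2m}$ be the set of vectors $(p_i,q_i)_i$ for which some isomorphism $h:P\to P'$ is the identity on vertices and satisfies
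\[
h(y_i)=y_i',\qquad h(z_i)=z_i',\qquad h(b_i)=y_i'^{\,p_i}\,b_i'\,z_i'^{\,q_i}\qquad(1\le i\le m).
\]
Then $S$ is either empty or a coset of a subgroup of $\Z^{2m}$. There is an algorithm that decides which. In the second case it finds a point of $S$ and generators of the subgroup, and it finds $h$ for any given point of $S$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:special} (assuming Proposition~\ref{p:twisted})]
Start with the equations \eqref{e:conj} and apply Lemma~\ref{l:descend} repeatedly, from the top level down. We obtain finitely many systems of linear equations and equations of level one, such that a special map is a conjugacy if and only if it satisfies one of them.

Consider one system. Replace each equation of level one by \eqref{e:level one}, using new unknowns $p_i$ each time. Add the conditions \eqref{e:h0}, which guarantee that $h_0$ and the $k_E$ define a special map. The conditions on $h_0$ now have the form treated in Proposition~\ref{p:twisted}: for \eqref{e:level one} the loops in $\Pi_0$ are $w_{E_i}$ and $x_{E_{i+1}}$, while for \eqref{e:h0} and for omitted factors the loops are trivial. The exponents are integer linear forms in the unknowns.

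Compute the set $S$. The system has a solution if and only if the unknowns can be chosen to satisfy the linear equations and to put the vector of exponents in $S$. If $S$ is non-empty, this is a finite system of linear equations over $\Z$, which we can solve. A solution gives the integers $k_E$ and a point of $S$, and the latter gives $h_0$.
\end{proof}

\section{Proof of Proposition~\ref{p:twisted}}\label{s:whitehead}

We first extend Theorem~\ref{t:WM} from conjugacy classes to tuples, and then to paths. The first extension is known; see \cite{BV}, where the orbit problem is called the mixed Whitehead problem. For free groups the proof is short, so we include it.

\begin{lemma}\label{l:tuples}
Theorem~\ref{t:WM} remains true for lists whose entries are finite tuples of elements of $F$, each tuple being taken up to simultaneous conjugation.
\end{lemma}

\begin{proof}
Fix the number and the sizes of the tuples. To such a list $L$ associate the list $W(L)$ of the conjugacy classes of all elements $g$ and $gg'$, where $g$ and $g'$ are entries of a common tuple. The map $W$ is $\Aut(F)$-equivariant.

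It is also finite-to-one. Indeed, suppose that all classes in $W(L)$ have length at most $M$. In the Cayley tree of $F$, the axes of any two non-trivial entries of a tuple are then at distance at most $M$. So the $M$-neighborhoods of these axes meet pairwise, and therefore have a common vertex. Each entry moves this vertex by at most $3M$. Hence the tuple is conjugate to one whose entries have length at most $3M$.

Let $L$ and $L'$ be given. By Theorem~\ref{t:WM} we can compute generators for the stabilizer $B$ of $W(L)$. We can also either conclude that $L$ and $L'$ lie in different orbits, or apply an automorphism to arrange that $W(L)=W(L')$. The orbit $B\cdot L$ is finite, and simultaneous conjugacy in $F$ is decidable. So we can list this orbit by applying the generators of $B$ until nothing new appears. This shows whether it contains $L'$, and gives an automorphism taking $L$ to $L'$ if it does. Schreier's lemma gives generators for the stabilizer of $L$, which is contained in $B$.
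\end{proof}

In the rest of this section, all isomorphisms of groupoids are the identity on vertices.

\begin{lemma}\label{l:paths}
Let $P$ and $P'$ be as in Proposition~\ref{p:twisted}, and let $a_i\in P$ and $a_i'\in P'$ be finitely many pairs of paths with the same endpoints. One can decide whether an isomorphism $P\to P'$ takes each $a_i$ to $a_i'$, and find one if so. One can also compute a finite generating set for the group $A$ of automorphisms of $P$ that fix each $a_i$.
\end{lemma}

\begin{proof}
An isomorphism exists only if the components of $P$ and $P'$ have the same vertex sets and the same ranks, and each component can be treated separately. After choosing maximal trees, we may thus assume that $P=P'=V\times F\times V$, where $V$ is the vertex set, $F$ is free, and $(v_1,g,v_2)(v_2,g',v_3)=(v_1,gg',v_3)$.

Suppose that some $a_i$ joins distinct vertices $v_1$ and $v_2$. Every automorphism of the groupoid of paths with endpoints in $V\setminus\{v_2\}$ has exactly one extension that takes $a_i$ to $a'_i$, and exactly one that fixes $a_i$. So we may delete $v_2$, after prolonging along $a_i$ or $a_i'$ each given path that has an endpoint at $v_2$. Repeating this, we may assume that all the given paths are loops. The $a_i$ and the $a_i'$ based at a vertex $v$ then form tuples $L_v$ and $L_v'$ in $F$, which may be empty.

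The automorphisms of $V\times F\times V$ are the maps
\[
(v_1,g,v_2)\longmapsto\big(v_1,\ c_{v_1}\Theta(g)c_{v_2}^{-1},\ v_2\big),\qquad \Theta\in\Aut(F),\quad c_v\in F .
\]
We need $c_v\Theta(L_v)c_v^{-1}=L'_v$ for all $v$, and Lemma~\ref{l:tuples} decides whether this is possible. It also gives generators $\Theta$ for the stabilizer of the list of conjugacy classes of the $L_v$. Complete each of these to an element of $A$ by finding suitable $c_v$. The group $A$ is generated by these elements together with those for which $\Theta$ is the identity and each $c_v$ centralizes $L_v$. The centralizer of $L_v$ is trivial, cyclic or all of $F$, and generators for it are computable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:twisted}]
We may assume that $y_i$ is trivial exactly when $y_i'$ is, and likewise for $z_i$ and $z_i'$, since otherwise $S$ is empty. The coordinates that belong to trivial loops are unconstrained, and we ignore them.

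For each non-trivial $y_i$, add to both $P$ and $P'$ a whisker $\alpha_i$ that ends at the initial vertex of $b_i$. For each non-trivial $z_i$, add a whisker $\beta_i$ that starts at the terminal vertex of $b_i$. For trivial loops, let $\alpha_i$ or $\beta_i$ be the trivial path. Let $X$ be the set of isomorphisms between the enlarged groupoids that take
\begin{equation}\label{e:list}
y_i,\qquad z_i,\qquad\alpha_iy_i\bar\alpha_i,\qquad\bar\beta_iz_i\beta_i,\qquad\alpha_ib_i\beta_i
\end{equation}
to the corresponding primed paths, for all $i$.

A root-free loop generates its own centralizer. So, given the first two conditions, the third and fourth say that
\[
h(\alpha_i)=\alpha_i\,y_i'^{\,-p_i},\qquad h(\beta_i)=z_i'^{\,-q_i}\,\beta_i
\]
for unique integers $p_i$ and $q_i$. Write $\lambda(h)=(p_i,q_i)_i$. The fifth condition then says that $h(b_i)=y_i'^{\,p_i}b_i'z_i'^{\,q_i}$. Thus each $h\in X$ restricts to an isomorphism $P\to P'$ as in the statement. Conversely, each isomorphism as in the statement extends to an element of $X$ by the displayed formulas. Therefore $S=\lambda(X)$.

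By Lemma~\ref{l:paths} we can decide whether $X$ is empty. If it is not, we can find $h_*\in X$ and generators for the group $A$ of automorphisms that fix the paths \eqref{e:list}, and then $X=h_*A$. Define $\lambda$ on $A$ by the same formulas with the primes removed. Then $\lambda(h\gamma)=\lambda(h)+\lambda(\gamma)$ for all $\gamma\in A$ and all $h$ in $X$ or in $A$. Hence
\[
S=\lambda(h_*)+\lambda(A),
\]
where $\lambda(A)$ is the subgroup generated by the images of the generators of $A$. Given a point of $S$, write its difference from $\lambda(h_*)$ as an integer combination of these images. The corresponding product $\gamma$ of generators gives the required isomorphism, namely the restriction of $h_*\gamma$ to $P$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\end{document}
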